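\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\cC}{\mathcal C}

\title{A Short Construction of Processes with Inert Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of White's existence and uniqueness theorem for a reflected path whose drift depends on its local time. The growth condition in the theorem provides a piecewise linear ceiling for the local time, and below this ceiling one contraction yields the whole result. The Ornstein--Uhlenbeck limit for the process in a small interval is also given a short proof.
\end{abstract}

\section{Introduction}

This paper concerns pairs $(X,L)$ that solve
\begin{align*}
X(t)&=B(t)+L(t)+\int_0^t\mu(L(s))\,ds\geq0,\\
L(t)&=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_0^t1_{[0,\varepsilon)}(X(s))\,ds,
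\end{align*}
where $B$ is a standard Brownian motion. One may picture $X$ as the gap between a Brownian particle and an inert one, whose velocity changes only at collisions. Knight \cite{knight} introduced the model for $\mu(l)=Kl$. White \cite[Theorem 2.1]{white} solved it path by path for monotone, locally Lipschitz $\mu$, subject to a growth condition when $\mu\to-\infty$. That theorem is the one we reprove. (Numbered results of \cite{white} refer to the arXiv version.)

When $\mu=0$, Skorohod's formula expresses $L$ as a running maximum. For other $\mu$, White discretizes the drift, extracts a limit by the Ascoli--Arzel\`a theorem, and checks that the limit is a solution. Two further arguments give uniqueness and rule out the explosion of truncated solutions.

Later constructions deal with globally Lipschitz drifts. Barnes \cite{barnes} treats several particles and a linear drift by discretization, compactness and Gronwall's inequality. Banerjee and Brown \cite{bb} combine weak existence with pathwise uniqueness. The closest work is that of Banerjee, Budhiraja and Estevez \cite[Section 3]{bbe}, who use Picard iteration for a linear drift, and the earlier paper of Ramasubramanian \cite{rama}, which uses a contraction for bounded Lipschitz coefficients depending on the reflection term. To reach White's hypotheses from such results, one would truncate $\mu$, match the truncated solutions, and then prove that they do not explode.

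We also use a contraction, and claim no novelty for that step. Inserting Skorohod's formula into an equation goes back at least to Anderson and Orey \cite{ao}, and the weighted norm is Bielecki's \cite{bielecki}. The simplification lies in the set on which the contraction acts. The terms of White's series are the times that a certain piecewise linear function takes to pass from one integer to the next, and the paths below this function form an invariant set. This is a discrete form of the classical comparison with an ordinary differential equation; see Bihari \cite{bihari}. It removes the truncation and the explosion argument, and no separate uniqueness estimate is needed.

Section 2 contains the proof, which takes only Banach's fixed point theorem for granted. We then apply the result to Brownian paths.

Section 3 is a supplement on the process in an interval. White showed, by estimating the transitions of a Markov chain, that its velocity has an Ornstein--Uhlenbeck limit as the interval shrinks. We obtain this from a pathwise bound and It\^o's formula.

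\section{Existence and Uniqueness on the Half-Line}

Here is White's theorem in its full generality.

\begin{thm}\label{thm:main}
Let $f:[0,\infty)\to\mathbb R$ be continuous, with $f(0)\geq0$. Let $\mu:[0,\infty)\to\mathbb R$ be monotone and Lipschitz on bounded intervals. If $\mu(l)\to-\infty$, assume also that
\begin{equation}\label{eq:growth}
\sum_n(|\mu(n)|\vee1)^{-1}=\infty.
\end{equation}
Then exactly one continuous function $L$ on $[0,\infty)$ has the following properties:
\begin{enumerate}
\item $x(t)=f(t)+L(t)+\int_0^t\mu(L(s))\,ds\geq0$ for all $t$,
\item $L$ is nondecreasing and $L(0)=0$,
\item $\int1_{\{x(s)>0\}}\,dL(s)=0$.
\end{enumerate}
\end{thm}

We start from the classical case $\mu=0$ \cite[Lemma 3.6.14]{ks}, and include its proof for completeness. Write $a^-=\max(-a,0)$.

\begin{thm}[Skorohod]\label{thm:sk}
Let $h$ be continuous on $[0,T]$, with $h(0)\geq0$. Then $m(t)=\max_{s\leq t}h(s)^-$ is the only continuous nondecreasing function $L$ such that $L(0)=0$, $h+L\geq0$ and $\int1_{\{h+L>0\}}\,dL=0$.
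\end{thm}

\begin{proof}
If $h(t)+m(t)>0$, then $-h<m(t)$ near $t$, so $m$ is constant near $t$. The other properties of $m$ are clear. Any $L$ with these properties satisfies $L\geq m$. Suppose that $L(t)>m(t)$, and let $r<t$ be the last time at which $L(r)=m(t)$. On $(r,t]$ we have $h+L>h+m(t)\geq0$. Hence $L(t)=L(r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to find exactly one solution on each $[0,T]$, since these solutions then extend one another. For continuous $L:[0,T]\to[0,\infty)$, put
\[
\Phi L(t)=\max_{s\leq t}\Bigl(f(s)+\int_0^s\mu(L(r))\,dr\Bigr)^-.
\]
By Theorem \ref{thm:sk}, conditions 1--3 hold on $[0,T]$ if and only if $\Phi L=L$.

First we build the ceiling. Let $c_n=1\vee\max_{[0,n]}(-\mu)$. Then
\begin{equation}\label{eq:cn}
\sum_n1/c_n=\infty.
\end{equation}
Indeed, either $\mu$ is bounded below and $c_n$ is bounded, or $\mu$ decreases to $-\infty$ and $c_n=|\mu(n)|\vee1$ for large $n$. Take any integer $N\geq\max_{[0,T]}|f|$. Let $u$ start at $u(0)=N$ and rise from $n-1$ to $n$ with slope $c_n$, for $n=N+1,N+2,\dots$ in turn. These rises take times $1/c_n$, so by \eqref{eq:cn} the function $u$ is finite on all of $[0,\infty)$. Set
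\[
\cC_N=\{L\in C[0,T]:0\leq L\leq u\}.
\]
If $L\in\cC_N$ and $n-1<u(r)<n$, then $-\mu(L(r))\leq c_n=u'(r)$. Therefore
\[
0\leq\Phi L(t)\leq N+\int_0^tu'(r)\,dr=u(t),
\]
and $\Phi$ maps $\cC_N$ into itself.

Next, let $\lambda>0$ be a Lipschitz constant for $\mu$ on $[0,u(T)]$. The set $\cC_N$ is nonempty, and it is complete for the norm $\|L\|=\max_{t\leq T}e^{-2\lambda t}|L(t)|$. Negative parts and maxima do not increase uniform distances, so for $L,M\in\cC_N$,
\begin{equation}\label{eq:contr}
|\Phi L(t)-\Phi M(t)|\leq\lambda\int_0^t|L(r)-M(r)|\,dr\leq\tfrac12e^{2\lambda t}\|L-M\|.
\end{equation}
Thus $\Phi$ is a contraction of $\cC_N$, and by Banach's theorem it has exactly one fixed point there. Since $u\geq N$, any two fixed points of $\Phi$ lie in the same $\cC_N$ when $N$ is large, so they are equal.
\end{proof}

The construction also shows how $L$ depends on $f$.

\begin{cor}\label{cor:stab}
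Let $L$ and $\tilde L$ be the solutions for $f$ and $\tilde f$, where $|f|,|\tilde f|\leq N$ on $[0,T]$. With $\lambda$ as above,
\[
\max_{[0,T]}|L-\tilde L|\leq e^{\lambda T}\max_{[0,T]}|f-\tilde f|.
\]
\end{cor}

\begin{proof}
Both solutions lie in $\cC_N$. As in \eqref{eq:contr},
\[
|L(t)-\tilde L(t)|\leq\max_{[0,T]}|f-\tilde f|+\lambda\int_0^t|L(r)-\tilde L(r)|\,dr,
\]
and Gronwall's inequality applies.
\end{proof}

\begin{rem}[Non-monotone drifts and several particles]
Monotonicity was used only to derive \eqref{eq:cn}, so the theorem holds for every locally Lipschitz $\mu$ satisfying \eqref{eq:cn}. The same proof solves the system $x_i=f_i+L_i+\int_0^\cdot\mu_i(L_1,\dots,L_d)\,ds$, $1\leq i\leq d$. One takes $c_n=1\vee\max_i\max_{[0,n]^d}(-\mu_i)$ and keeps every $L_i$ below $u$. The two gaps in \cite[Section 4]{white} form such a system, with $\mu_1=-\mu_2=v+K(l_1-l_2)$.
\end{rem}

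\begin{rem}[Sharpness of the growth condition]
White gives an example of blow-up with $\mu(l)=-l^2$. It extends to every locally Lipschitz $\mu$ that decreases to $-\infty$ and violates \eqref{eq:growth}. Take $a=1+|\mu(0)|$ and $f(t)=-at$. The solution of $L'=a-\mu(L)$, $L(0)=0$, satisfies conditions 1--3 with $x=0$ until it blows up at the finite time $\int_0^\infty(a-\mu(l))^{-1}dl$. By the first inequality in \eqref{eq:contr} and Gronwall's inequality, there is no other solution before that time.
\end{rem}

We can now return to the equations of the introduction. The following standard argument recovers \cite[Theorem 2.7]{white}.

\begin{thm}
Take $f=B$ in Theorem \ref{thm:main}, and write $X$ for $x$. Then $(X,L)$ is adapted to the filtration of $B$, and almost surely, for all $t$,
\[
L(t)=\lim_{\varepsilon\to0}\frac1{2\varepsilon}\int_0^t1_{[0,\varepsilon)}(X(s))\,ds.
\]
\end{thm}

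\begin{proof}
By Corollary \ref{cor:stab}, $L(t)$ is a continuous function of $B|_{[0,t]}$. So $X$ is an adapted continuous semimartingale with $\langle X\rangle_t=t$. It has local times $\Lambda^a_t$, right-continuous in $a$, such that $\int_0^tg(X(s))\,ds=\int g(a)\Lambda^a_t\,da$ for Borel $g\geq0$ \cite[Section VI.1]{ry}. Hence $X$ spends zero time at $0$, and the limit above equals $\frac12\Lambda^0_t$. Since $X=X^+$, Tanaka's formula gives $\frac12\Lambda^0_t=\int_0^t1_{\{X=0\}}\,dX=L(t)$.
\end{proof}

\section{The Process in an Interval}

In \cite[Section 3]{white}, the Brownian particle moves between two inert walls that stay a distance $l$ apart. Let $V$ be the velocity of the walls, and let $\xi$ be the distance from the particle to the lower wall. Given $K>0$, $v\in\mathbb R$ and $x\in[0,l]$, the equations are
\begin{equation}\label{eq:int}
\begin{split}
\xi(t)&=x+B(t)-\int_0^tV(s)\,ds+L_0(t)-L_l(t)\in[0,l],\\
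V(t)&=v-K(L_0(t)-L_l(t)).
\end{split}
\end{equation}
Here $L_0$ and $L_l$ are continuous and nondecreasing, start at $0$, and are flat off $\{\xi=0\}$ and $\{\xi=l\}$, respectively.

We use the two-sided form of Theorem \ref{thm:sk}; see \cite{klrs}. For each continuous $h$ with $h(0)\in[0,l]$, there is exactly one such pair $(L_0,L_l)$ for which $\xi=h+L_0-L_l$ stays in $[0,l]$. The map $\Gamma h=L_0-L_l$ is Lipschitz for the uniform norm on $[0,t]$, with a constant $C$ that does not depend on $t$.

\begin{thm}
The system \eqref{eq:int} has exactly one solution, and it is adapted.
\end{thm}

\begin{proof}
The system says that $V$ is a fixed point of
\[
\Psi V=v-K\,\Gamma\Bigl(x+B-\int_0^\cdot V(s)\,ds\Bigr).
\]
This map satisfies \eqref{eq:contr} on all of $C[0,T]$, with $\lambda=CK$. Its fixed point is the limit of the adapted processes $\Psi^k0$.
\end{proof}

\subsection{The limit of a small interval}

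Let $K=1$, fix $v$, and let $x\in[0,l]$ depend on $l$ in any way. Define the Ornstein--Uhlenbeck process $Z$ and the inverse local time $\sigma$ by
\[
Z(t)=v+B(t)-\int_0^tZ(s)\,ds,\qquad \sigma(\tau)=\inf\{t:L_0(t)+L_l(t)>\tau\}.
\]
The next result strengthens the weak convergence in \cite[Theorem 3.12]{white}.

\begin{thm}
We have $|V(t)-Z(t)|\leq2l$ for all $t$. As $l\to0$, $V(\sigma(t/l))\to Z(t)$ in probability, uniformly for $t$ in bounded intervals.
\end{thm}

\begin{proof}
Put $D=V-Z$. Substituting $L_0-L_l=v-V$ in \eqref{eq:int} gives $D(t)+\int_0^tD(s)\,ds=x-\xi(t)$. Solving this linear equation, we find
\[
D(t)=x-\xi(t)-\int_0^te^{s-t}(x-\xi(s))\,ds.
\]
Since $|x-\xi|\leq l$, the first claim follows. Because $Z$ is almost surely unbounded, so is $V$. Hence $L_0+L_l\to\infty$, and $\sigma$ is finite.

Now let $\zeta=\xi-l/2$ and $A=l(L_0+L_l)$. It\^o's formula for $\zeta^2$ reads
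\[
A(t)-t=\zeta(0)^2-\zeta(t)^2+2\int_0^t\zeta\,dB-2\int_0^t\zeta V\,ds.
\]
We have $|\zeta|\leq l/2$ and $|V|\leq|Z|+2l$. With Doob's inequality, these bounds show that the right side tends to $0$ in probability, uniformly on bounded intervals.

Fix $T$ and $0<\delta<1$. If $|A(s)-s|<\delta$ for all $s\leq T+1$, then $|\sigma(t/l)-t|\leq\delta$ for all $t\leq T$. On this event, whose probability tends to $1$,
\[
\sup_{t\leq T}|V(\sigma(t/l))-Z(t)|\leq2l+\sup_{\substack{s,t\leq T+1\\|s-t|\leq\delta}}|Z(s)-Z(t)|.
\]
Let $l\to0$ and then $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ao}
R.~F. Anderson and S.~Orey, \emph{Small random perturbation of dynamical systems with reflecting boundary}, Nagoya Math. J. \textbf{60} (1976), 189--216.

\bibitem{bb}
S.~Banerjee and B.~Brown, \emph{Inert drift system in a viscous fluid: steady state asymptotics and exponential ergodicity}, Trans. Amer. Math. Soc. \textbf{373} (2020), 6369--6409.

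\bibitem{bbe}
S.~Banerjee, A.~Budhiraja, and B.~Estevez, \emph{The inert drift Atlas model}, arXiv:2202.05893.

\bibitem{barnes}
C.~L. Barnes, \emph{Hydrodynamic limit and propagation of chaos for Brownian particles reflecting from a Newtonian barrier}, arXiv:1710.06562.

\bibitem{bielecki}
A.~Bielecki, \emph{Une remarque sur la m\'ethode de Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles ordinaires}, Bull. Acad. Polon. Sci. Cl. III \textbf{4} (1956), 261--264.

\bibitem{bihari}
I.~Bihari, \emph{A generalization of a lemma of Bellman and its application to uniqueness problems of differential equations}, Acta Math. Acad. Sci. Hungar. \textbf{7} (1956), 81--94.

\bibitem{ks}
I.~Karatzas and S.~E. Shreve, \emph{Brownian motion and stochastic calculus}, second ed., Springer-Verlag, New York, 1991.

\bibitem{knight}
F.~B. Knight, \emph{On the path of an inert object impinged on one side by a Brownian particle}, Probab. Theory Related Fields \textbf{121} (2001), 577--598.

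\bibitem{klrs}
\L.~Kruk, J.~Lehoczky, K.~Ramanan, and S.~Shreve, \emph{An explicit formula for the Skorokhod map on $[0,a]$}, Ann. Probab. \textbf{35} (2007), 1740--1768.

\bibitem{rama}
S.~Ramasubramanian, \emph{A subsidy-surplus model and the Skorokhod problem in an orthant}, Math. Oper. Res. \textbf{25} (2000), no.~3.

\bibitem{ry}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third ed., Springer-Verlag, Berlin, 1999.

\bibitem{white}
D.~White, \emph{Processes with inert drift}, Electron. J. Probab. \textbf{12} (2007), 1509--1546; arXiv:math/0604052.

\end{thebibliography}

\end{document}
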